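\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\scri}{\mathscr{I}}
\newcommand{\Cp}{\operatorname{cap}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\OF}{\Omega^{\mathcal F}}
\newcommand{\OI}{\Omega^{\infty}}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1.}}
\newcommand{\step}[1]{\medskip\noindent{\em #1.}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf CAN A CLOCK OUTRUN THE TIME KEPT AT INFINITY?}

\vskip 0.4in
\begin{quote}
A clock in a weak, static gravitational well runs slower than a clock at
spatial infinity. An accelerating universe offers no such reference clock,
but its future boundary keeps time nonetheless. The light cones of two ticks
enclose a ring on that boundary, and the conformal modulus of the ring,
divided by the asymptotic Hubble rate, is a time interval. We derive an exact
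formula for the rate of an arbitrary clock against this time. No symmetry or
weak-field assumption is made, and caustics and black holes are allowed.
Under the null energy condition, the proper time between two events never
exceeds the time kept at infinity. For rings with compact closure we find all
cases of equality. In vacuum or in a perfect fluid the only one is a geodesic
clock in a region of de Sitter space.
\end{quote}
\vskip 0.2in

\sect{I} Free fall removes the acceleration due to a distant mass, but not the
redshift. Ahluwalia \cite{A} expressed this, for flavor-oscillation clocks in
the nearly constant potential $\Phi_{GA}\approx-3\times10^{-5}$ of the Great
Attractor, by
\begin{equation}
\OF=(1+\Phi_{GA})\,\OI<\OI . \label{old}
\end{equation}
Here $\OF$ is the frequency of a freely falling clock and $\OI$ that of an
identical clock at spatial infinity. The derivation is static,
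non-relativistic and linear in the potential. It also leaves the reference
clock without a home once all the matter in the universe is counted.

Knox \cite{Knox} showed that (\ref{old}) applies to any clock and follows from
general relativity. Nonlinear versions are known for static fields. Berthiere,
Gibbons and Solodukhin \cite{BGS} bound the lapse by its asymptotic value in
asymptotically flat spacetimes obeying the strong energy condition, and treat
a cosmological constant in spherical symmetry. Borghini and Fogagnolo
\cite{BF} develop comparison geometry for static spacetimes obeying the null
energy condition. For time-dependent fields there are theorems on the delay of
light \cite{GW}, which do not bound the reading of a clock. Closest to our
construction is Bousso's light-cone time \cite{B,BY}, which dates an event by
the volume of its future at infinity. It depends on a choice of volume, and
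its relation to proper time has been computed in special geometries.

In this essay we replace both halves of (\ref{old}) by exact statements,
\[
\OF=e^{\Phi}\,\OI ,\qquad d(p,q)\le t_\infty(p,q),
\]
valid in any globally hyperbolic universe with a smooth de Sitter-like future
boundary. The potential $\Phi$ is built from the curvature on the light cone
of the clock, $d(p,q)$ is the greatest proper time between the events $p$ and
$q$, and $t_\infty$ is a conformal invariant of the boundary. The first
statement needs no energy condition. The second needs only the null one. To
our knowledge both are new.

We first fix the setting and define $t_\infty$ and $\Phi$. We then prove the
two statements and settle the case of equality. After that we work out
examples and a volume bound, and we close with the question of completeness.

\sect{II} We set $c=1$ and use the signature $(-+++)$. Let $(M,g)$ be a smooth,
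four-dimensional, globally hyperbolic spacetime with a future conformal
boundary $\scri$. By this we mean that there is a smooth function $\Theta$ on
the manifold with boundary $M\cup\scri$, positive on $M$ and zero on $\scri$,
such that $\hat g=\Theta^2g$ is smooth and Lorentzian up to $\scri$ and
\begin{equation}
\hat g^{-1}(d\Theta,d\Theta)=-H^2\quad\text{on }\scri .
\end{equation}
The constant $H>0$ is the asymptotic Hubble rate, so $\Lambda=3H^2$. Such
boundaries exist, for example, for an open set of inhomogeneous dust
cosmologies \cite{F}. We do not assume that $\scri$ is compact or that every
light ray reaches it. The metric $h$ induced on $\scri$ by $\hat g$ is
Riemannian, and only its conformal class is independent of $\Theta$.

Extend $\hat g$ through a collar beyond $\scri$, and keep the Cauchy
development of a spacelike Cauchy surface of $M$. This gives a globally
hyperbolic spacetime containing $M\cup\scri$, to which the chronological and
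causal futures $I^+$ and $J^+$ will refer. A causal curve crosses $\scri$ at
most once, and transversally. We use the following standard facts \cite{ON}.
The chronological relation is open and the causal relation is closed. Causally
related points are joined by a causal geodesic. If they are not chronologically
related, this geodesic is null and has no conjugate point before its end. No
future-inextendible causal curve stays in a compact set.

For $q\in M\cap I^+(p)$, consider the {\em ring}
\[
\mathcal R(p,q)=\big(\scri\cap I^+(p)\big)\setminus J^+(q).
\]
It may have corners and any topology. Call a locally Lipschitz function $w$ on
$\scri$ {\em admissible} if $w=0$ outside $I^+(p)$ and $w=1$ on $J^+(q)$.
Define
\begin{equation}
\Cp(p,q)=\inf_{w\ \text{admissible}}\int_{\scri}|\nabla w|^3\,dV ,\qquad
t_\infty(p,q)=\frac1H\left(\frac{4\pi}{\Cp(p,q)}\right)^{1/2}. \label{tinf}
\end{equation}
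In three dimensions the integral is unchanged by a conformal rescaling of $h$.
The infimum is Loewner's conformal capacity, and $Ht_\infty$ is the conformal
modulus of the ring \cite{LG}. If the capacity vanishes we put
$t_\infty=\infty$.

We shall often use H\"older's inequality in the form
\begin{equation}
\int|\nabla w|^3\,ds\ge \ell^{-2}
\quad\text{if $w$ goes from $0$ to $1$ along an arc of length $\ell$.}
\label{holder}
\end{equation}
Let $\sigma$ be the metric of the unit sphere. It follows from (\ref{holder})
that a cylinder $H^2dt^2+\sigma$ with $0<t<T$ has $t_\infty=T$. Equivalently,
a Euclidean shell with radii $r_1>r_2$ has $Ht_\infty=\ln(r_1/r_2)$.

The clock follows a smooth timelike curve $\gamma:[0,T]\to M$ from $p$ to $q$,
parametrized by proper time $\tau$. It need not fall freely. Its phase is
$\OI\tau$, where $\OI=(m_2-m_1)/2\hbar$ for the flavor-oscillation clock of
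\cite{A}. Its frequency against the time at infinity is
\begin{equation}
\OF(\tau)=\OI\,\lim_{\delta\downarrow0}
\frac{\delta}{t_\infty\big(\gamma(\tau),\gamma(\tau+\delta)\big)} .
\label{freq}
\end{equation}

Label the unit directions orthogonal to $\dot\gamma$ by $\nu\in S^2$, using a
Fermi--Walker frame. The {\em ray} $(\tau,\nu)$ is the null geodesic that
leaves $\gamma(\tau)$ with tangent $k=\dot\gamma+\nu$ and affine parameter
$\lambda\ge0$. Call it {\em prompt} if it reaches $\scri$ at a point outside
$I^+(\gamma(\tau))$. Let $S_\tau\subset S^2$ be the set of prompt directions.

Along a ray, let $\mathcal D(\lambda)$ be the $2\times2$ Jacobi matrix in a
parallel screen frame, with $\mathcal D(0)=0$ and $\mathcal D'(0)=\mathbf 1$.
Then $A=\det\mathcal D$ is the area of the beam per unit solid angle. On a
prompt ray $A>0$ for $\lambda>0$. The symmetric matrix
$X=\mathcal D'\mathcal D^{-1}-\lambda^{-1}\mathbf 1$ measures the departure of
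the light cone from a flat one. With $R_{kk}=R_{ab}k^ak^b$, we define the
potential $\Phi(\tau)\in[-\infty,\infty]$ by
\begin{equation}
\chi=\int_0^\infty\lambda\,\big(R_{kk}+\tr X^2\big)\,d\lambda ,\qquad
e^{2\Phi(\tau)}=\frac1{4\pi}\int_{S_\tau}e^{-\chi}\,d\nu . \label{Phi}
\end{equation}
We show below that the $R_{kk}$ term is absolutely integrable, so
$-\infty<\chi\le\infty$. The null energy condition is $R_{kk}\ge0$ for all null
$k$. It implies $\chi\ge0$, and hence $\Phi\le0$.

\sect{III} The idea is to use the reading of the clock, as seen from $\scri$,
as a trial function in (\ref{tinf}). The cubic integral of its gradient turns
out to be determined by the focusing of the rays.

\step{1. Focusing} Let $U$ be the set of rays that reach $\scri$, and let
$E:U\to\scri$ be the endpoint map. By transversality $U$ is open and $E$ is
smooth. A ray is also a $\hat g$-geodesic, with affine parameter
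$d\hat\lambda=\Theta^2d\lambda$ and the same momentum covector
$k^\flat=g(k,\cdot)$. So $k^\flat$ has a finite, nonzero limit on $\scri$. Let
$\omega$ be the $h$-norm of its tangential part. Since $k^\flat$ is null, its
normal part has the same size, and $d\Theta/d\hat\lambda=-H\omega$ at the
endpoint. Integrating $d\lambda=\Theta^{-2}d\hat\lambda$ with $\Theta$ as the
variable gives
\begin{equation}
\lambda=\frac1{H\omega\Theta}+O(|\ln\Theta|). \label{lam}
\end{equation}
This expansion may be differentiated in $(\tau,\nu)$ at fixed $\Theta$. The
$\hat g$-area of the beam, $\Theta^2|A|$, has a finite value $\hat A$ on
$\scri$. Therefore
\begin{equation}
\alpha:=\lim_{\lambda\to\infty}\frac{|A|}{\lambda^2}=H^2\omega^2\hat A
\label{alpha}
\end{equation}
exists and is continuous on $U$. With $\hat k=\Theta^{-2}k$, the conformal
transformation law of the Ricci tensor gives
\[
R_{kk}=\Theta^4\big(\hat R_{ab}+2\Theta^{-1}\hat\nabla_a\hat\nabla_b\Theta\big)
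\hat k^a\hat k^b=O(\lambda^{-3}),
\]
which is the integrability promised above.

On a prompt ray, the Raychaudhuri equation takes the form
\[
(\lambda^2\tr X)'=-\lambda^2\big(R_{kk}+\tr X^2\big),\qquad
\tr X=\big(\ln(A/\lambda^2)\big)' .
\]
Two integrations from the vertex yield
\[
\ln\frac{A(\lambda)}{\lambda^2}
=-\int_0^\lambda s\Big(1-\frac s\lambda\Big)\big(R_{kk}+\tr X^2\big)\,ds .
\]
Let $\lambda\to\infty$, using dominated convergence for the first term and
monotone convergence for the second. We obtain
\begin{equation}
\alpha=e^{-\chi},\qquad \int_{S_\tau}\alpha\,d\nu=4\pi e^{2\Phi(\tau)} .
\label{avg}
\end{equation}
This step is an integrated form of the familiar focusing theorem
\cite{SSE,CCM}.

\step{2. The Jacobian of the endpoint map} For a variation through null
geodesics with Jacobi field $J$, the number $k^\flat(J)$ is constant along the
ray and is unaffected by adding a multiple of $k$ to $J$. Evaluating it at the
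clock, we find
\begin{equation}
k^\flat(E_*\partial_\tau)=-1,\qquad k^\flat(E_*\partial_A)=0 , \label{symp}
\end{equation}
where $\nu^A$ are coordinates on $S^2$. The two vectors $E_*\partial_A$ thus
lie in the plane $\ker k^\flat\subset T\scri$, where they span the area
$\hat A$ per unit solid angle. The component of $E_*\partial_\tau$ normal to
that plane has length $1/\omega$. Hence the Jacobian of $E$ has absolute value
$\hat A/\omega$.

Where $\alpha>0$, the map $E$ has a local inverse, whose first component
$\tilde\tau$ is a smooth function on an open part of $\scri$. By (\ref{symp})
and (\ref{alpha}),
\begin{equation}
d\tilde\tau=-k^\flat|_{T\scri},\qquad |\nabla\tilde\tau|=\omega,\qquad
|\nabla\tilde\tau|^3\,dV=\omega^2\hat A\,d\tau\,d\nu
=\frac{\alpha}{H^2}\,d\tau\,d\nu . \label{key}
\end{equation}
The unknown redshift $\omega$ has cancelled. This happens only for the cube of
the gradient, which is why the conformal capacity appears.

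\step{3. The reading of the clock is Lipschitz} For $x\in\scri$, let $f(x)$ be
the largest $\tau\in[0,T]$ with $x\in J^+(\gamma(\tau))$, and put $f(x)=0$ if
there is none. Then $f=0$ exactly outside $I^+(p)$, and $f=T$ exactly on
$J^+(q)$. Every point of the ring is the endpoint of a prompt ray, and
$f(E(\tau,\nu))=\tau$ for every prompt ray.

Let $K\subset\scri$ be compact. Consider the future-directed causal
$\hat g$-geodesics $\zeta:[0,1]\to M\cup\scri$ that run from $\gamma$ to $K$.
Their initial velocities form a compact set. Indeed, the geodesics lie in the
compact set $J^+(\gamma)\cap J^-(K)$. If the velocities were unbounded, a
limiting direction would give a future-inextendible causal geodesic that stays
in this set. Limits of bounded sequences again end on $K$, and are nonzero
because $K$ misses $\gamma$. In particular
$\hat g(\dot\zeta(0),\dot\gamma)\le-c_0$ for some $c_0>0$, and the prompt rays
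that end in $K$ form a compact set.

Take $K$ to be a small closed ball. Let $x,y\in K$ be a distance $\epsilon$
apart, and put $\tau=f(x)$ and $\delta=L\epsilon$, with $L$ to be chosen. We
claim that $f(y)\ge\tau-\delta$ when $\epsilon$ is small. We may assume
$\tau>\delta$. Choose $\zeta$ from $\gamma(\tau)$ to $x$, and set
\[
a=\exp_{\gamma(\tau)}^{-1}\gamma(\tau-\delta)=-\delta\dot\gamma+O(\delta^2),
\qquad b=\exp_x^{-1}y=O(\epsilon).
\]
Transport $a$ and $b$ parallelly along $\zeta$, all with respect to $\hat g$.
The curve $\eta(s)=\exp_{\zeta(s)}\big((1-s)a+sb\big)$ runs from
$\gamma(\tau-\delta)$ to $y$, and
\[
\hat g(\dot\eta,\dot\eta)
=\hat g(\dot\zeta,\dot\zeta)+2\hat g(\dot\zeta,b-a)+O(\delta^2+\epsilon^2)
\le-2c_0\delta+C\epsilon+C(\delta^2+\epsilon^2).
\]
By compactness, $C$ is independent of $x$, $y$ and $\zeta$. For $L=C/c_0$ and
small $\epsilon$, the curve $\eta$ is timelike and future-directed. This
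proves the claim. Exchanging $x$ and $y$ shows that $f$ is locally Lipschitz.

\step{4. Caustics do not contribute} Let $\mathcal G$ be the set of prompt
rays with $0<\tau<T$ and $\alpha>0$ whose endpoint is shared by no other
prompt ray. Suppose that $z\in\mathcal G$ and that $y$ is near $E(z)$. Then
$y$ lies in the ring, so it has a prompt ray. All its prompt rays are near
$z$, since otherwise compactness would produce a second prompt ray to $E(z)$.
As $E$ is invertible near $z$, there is exactly one. Thus $\mathcal G$ is
open, and $E$ maps it diffeomorphically onto an open subset of the ring, on
which $f=\tilde\tau$.

Let $N$ consist of the critical values of $E$ and the points where $f$ is not
differentiable. By the theorems of Sard and Rademacher, $N$ has measure zero.
Let $x$ be a point of the ring outside $N$. Each prompt ray to $x$ gives a
smooth function $\tilde\tau\le f$ with equality at $x$, so
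$df=-k^\flat|_{T\scri}$ there. The tangential part determines the
future-directed null vector $\hat k$, and hence the ray. Therefore
$x\in E(\mathcal G)$.

It follows that $E(\mathcal G)$ has full measure in the ring. Moreover, the
prompt rays outside $\mathcal G$ with $0<\tau<T$ and $\alpha>0$ are mapped
into $N$ by a local diffeomorphism, so they have measure zero. Writing
$\mathcal G_\tau$ for the slice of $\mathcal G$ at time $\tau$, we conclude
from (\ref{avg}) and Fubini's theorem that
\begin{equation}
\int_{\mathcal G_\tau}\alpha\,d\nu=4\pi e^{2\Phi(\tau)}
\quad\text{for almost every }\tau . \label{slice}
\end{equation}

\step{5. Finite intervals} For $j>0$ put $\varphi_j=\min(e^{-\Phi},j)$ and
$F(\tau)=\int_0^\tau\varphi_j$. If $F(T)>0$, the function $w=F(f)/F(T)$ is
admissible. Its gradient vanishes almost everywhere outside the ring. By
(\ref{key}) and (\ref{slice}),
\[
\Cp(p,q)\le\frac1{H^2F(T)^3}\int_{\mathcal G}\varphi_j^3\,\alpha\,d\tau\,d\nu
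\le\frac{4\pi}{H^2F(T)^3}\int_0^T\varphi_j\,d\tau=\frac{4\pi}{H^2F(T)^2}.
\]
Hence $F(T)\le t_\infty(p,q)$, which is trivially true if $F(T)=0$. Letting
$j\to\infty$ gives
\begin{equation}
\int_0^Te^{-\Phi}\,d\tau\le t_\infty(p,q). \label{int}
\end{equation}

\step{6. Short intervals} Write $t_\delta$ and $\Cp_\delta$ for the time and
the capacity belonging to the pair $\gamma(\tau)$, $\gamma(\tau+\delta)$.
Apply (\ref{int}) to this subinterval. Lebesgue's differentiation theorem for
the functions $\varphi_j$ gives $\liminf t_\delta/\delta\ge e^{-\Phi(\tau)}$
for almost every $\tau$.

For the opposite bound, fix $\tau$ satisfying (\ref{slice}) and a compact set
$K'\subset\mathcal G_\tau$. The function $f$ is smooth, with nonzero gradient,
near the piece of surface $E(\tau,K')$. For small $\delta$, its gradient lines
from this piece to the level $f=\tau+\delta$ are disjoint. Their lengths are
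$(1+o(1))\,\delta/\omega$, and the volume element on their union is
$(1+o(1))\,\hat A\,d\nu\,ds$. Every admissible function for the pair goes from
$0$ to $1$ along each line. So (\ref{holder}) gives
\[
\liminf_{\delta\downarrow0}\delta^2\Cp_\delta
\ge\int_{K'}\omega^2\hat A\,d\nu=\frac1{H^2}\int_{K'}\alpha\,d\nu .
\]
Exhausting $\mathcal G_\tau$ by such sets, we get
$\limsup t_\delta/\delta\le e^{-\Phi(\tau)}$.

\medskip
We have proved our main result.

\medskip\noindent
{\bf Theorem 1.} {\em For every clock in a spacetime as in Sec.~II, the limit
(\ref{freq}) exists in $[0,\infty]$ for almost every $\tau$, and
\begin{equation}
\OF(\tau)=e^{\Phi(\tau)}\,\OI ,\qquad
\int_0^Te^{-\Phi}\,d\tau\le t_\infty(p,q). \label{main}
\end{equation}
If the null energy condition holds, then $\OF\le\OI$ almost everywhere and}
\begin{equation}
\boxed{\,d(p,q)\le t_\infty(p,q).\,} \label{nec}
\end{equation}

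Inequality (\ref{nec}) follows from (\ref{main}) because $\Phi\le0$ and
$t_\infty$ depends only on the endpoints of $\gamma$. Under the same
condition, suppose that a single ray from $\gamma(\tau)$ meets matter with
$R_{kk}>0$. Then so does an open set of rays, and $\Phi(\tau)<0$. This is the
general form of the strict inequality in (\ref{old}).

\step{7. Equality} Assume the null energy condition, and assume that the ring
has compact closure in $\scri$. Let
$\mathcal W=\big(M\cap I^+(p)\big)\setminus J^+(q)$.

Suppose that $T=t_\infty(p,q)$. By (\ref{nec}), $\gamma$ maximizes proper
time, so it is a geodesic and its frame is parallel. By (\ref{main}), $\Phi=0$
almost everywhere. Hence almost every ray is prompt and has $\chi=0$. The
prompt rays ending in the closure of the ring form a compact set, so every ray
is prompt. On a dense set of rays we have $R_{kk}=0$ and
$\mathcal D=\lambda\mathbf 1$. By continuity this holds on all of them.

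Two distinct prompt rays cannot meet in $M$ at positive $\lambda$, because at
least one of them would then enter the chronological future of its starting
point. Every point of $\mathcal W\setminus\gamma$ lies on a ray with
$0<\tau<T$. Since $g(\partial_\lambda,\partial_\tau)=-1$ and $A>0$, the
parameters $(\tau,\lambda,\nu)$ are coordinates on
$\mathcal W\setminus\gamma$. In them,
\[
g=-W\,d\tau^2-2\,d\tau\,d\lambda
+\lambda^2\sigma_{AB}(d\nu^A-Y^Ad\tau)(d\nu^B-Y^Bd\tau).
\]
The Jacobi field $\partial_\tau$ has initial value $\dot\gamma$ and vanishing
initial derivative. Therefore $W=1+O(\lambda^2)$ and
$g_{\tau A}=O(\lambda^3)$, so that $Y^A=O(\lambda)$.

Let $e$ be a unit vector orthogonal to $k$. Let $l$ be null and orthogonal to
$e$, with $g(k,l)=-1$. The vector $k+\varepsilon e+\frac12\varepsilon^2l$ is
null, and the Ricci form evaluated on it is
$2\varepsilon R_{ab}k^ae^b+O(\varepsilon^2)$. This must be nonnegative for both
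signs of $\varepsilon$, so $R_{\lambda A}=0$. For a metric of the above form,
the Bondi--Sachs hypersurface equation \cite{MW} reads
\[
R_{\lambda A}=\frac1{2\lambda^2}\,
\partial_\lambda\big(\lambda^4\sigma_{AB}\,\partial_\lambda Y^B\big).
\]
Thus $Y^A$ is a combination of $1$ and $\lambda^{-3}$, and $Y^A=O(\lambda)$
forces it to vanish. We arrive at
\begin{equation}
g=-W(\tau,\lambda,\nu)\,d\tau^2-2\,d\tau\,d\lambda+\lambda^2\sigma .
\label{KS}
\end{equation}
This is a Kerr--Schild deformation of de Sitter space, which has
$W=1-H^2\lambda^2$.

Conversely, suppose that all rays with $0<\tau<T$ reach $\scri$ and give
coordinates on $\mathcal W\setminus\gamma$ in which (\ref{KS}) holds. The
gradient of $\tau$ is null, so $\tau$ cannot decrease along a future-directed
causal curve in $\mathcal W$. Also, $\mathcal W$ contains every causal curve
between two of its points. Hence all these rays are prompt, and they have
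$\alpha=1$. Every local inverse $\tilde\tau$ then equals $f$. The argument of
step 4 shows that $E$ is a diffeomorphism from $(0,T)\times S^2$ onto the
ring.

Restrict $\Theta^2g$ to the level sets of $\Theta$ and let $\Theta\to0$.
By (\ref{lam}),
\[
h_{AB}=(H\omega)^{-2}\sigma_{AB},\qquad
h_{\tau A}=-\lim\Theta^2\,\partial_A\lambda\big|_\Theta=0 .
\]
Together with $|\nabla f|=\omega$, this gives
$h=(H\omega)^{-2}(H^2d\tau^2+\sigma)$. Because the ring has compact closure,
admissible functions tend to $0$ and $1$ at the two ends of this cylinder.
Therefore $t_\infty(p,q)=T$.

Finally, let the source be a perfect fluid, possibly of zero density, together
with the cosmological constant. Then $R_{kk}=0$ forces $\rho+P=0$ in
$\mathcal W$. The Ricci tensor is thus proportional to $g$. The factor is
constant by the Bianchi identity, and its limit at $\scri$ is $3H^2$. For
(\ref{KS}) one has $\sigma^{AB}R_{AB}=2-2\,\partial_\lambda(\lambda W)$, and
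regularity at $\lambda=0$ leaves only $W=1-H^2\lambda^2$. This proves the
following.

\medskip\noindent
{\bf Theorem 2.} {\em Assume the null energy condition, and let
$\mathcal R(p,q)$ have compact closure. Then $T=t_\infty(p,q)$ if and only if
the rays with $0<\tau<T$ all reach $\scri$ and give coordinates on
$\mathcal W\setminus\gamma$ in which the metric is (\ref{KS}). In that case
$\gamma$ is a geodesic and the ring is conformally a round cylinder. If the
source is vacuum or a perfect fluid, $\mathcal W$ is a region of de Sitter
space.}

\sect{IV} To see what these statements say in familiar situations, take first
an isolated system with a Schwarzschild--de Sitter exterior. Here
$\scri=\mathbb R\times S^2$ and $h=H^2dt^2+\sigma$, where $t$ is the exterior
Killing time. Suppose that the line in each direction $\nu$ passes from
outside $I^+(p)$ into $J^+(q)$ in an interval $\Delta t(\nu)$. Applying
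(\ref{holder}) to these lines gives, under the null energy condition,
\begin{equation}
d(p,q)\le t_\infty(p,q)\le\big\langle\Delta t^{-2}\big\rangle^{-1/2}
\le\langle\Delta t\rangle ,
\end{equation}
where the brackets denote averages over the sphere. The interior of the system
and the motion of the clock are arbitrary.

For a clock at the center of a static spherical body, the ring is a straight
cylinder. Then $t_\infty$ is the Killing time and $e^\Phi$ is the central
lapse. Inside a shell of mass $m$ and radius $r_0$, with
$Gm\ll r_0\ll H^{-1}$, this gives $\Phi\approx-Gm/r_0$. Such a shell is the
model of the Great Attractor used in \cite{A}, so we recover (\ref{old}).

Next take a comoving clock in a spatially flat Friedmann universe containing
dust. Let $\mu$ be the present ratio of the dust density to the vacuum
density. The ring is the Euclidean shell between two comoving event horizons.
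If $r_h$ is the present proper radius of the event horizon, then
\begin{equation}
\frac{\OF}{\OI}=Hr_h=\int_0^1\frac{dx}{\sqrt{1+\mu x^3}}
=1-\frac\mu8+O(\mu^2). \label{flrw}
\end{equation}
This provides a check on (\ref{Phi}). To leading order in $\mu$, the scale
factor along a ray is $a=1+H\lambda$ and $R_{kk}=3H^2\mu a^{-5}$. Thus
$\chi=\mu/4$ and $\Phi=-\mu/8$, in agreement with (\ref{flrw}). For $\mu=3/7$
the integral is about $0.95$. The potential of all the matter in the universe
is therefore finite. In this model it is about $-0.05$, more than a thousand
times that of the Great Attractor.

Positive density alone does not make the inequality strict. Consider
Bardeen's regular metric \cite{Bar} with a cosmological constant, which is
(\ref{KS}) with
\[
W=1-H^2\lambda^2-\frac{2Gm\lambda^2}{(\lambda^2+r_0^2)^{3/2}},\qquad
0<Gm<H^2r_0^3 .
\]
The function $W$ has a single simple zero, and the conformal diagram is that
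of the expanding half of de Sitter space. The density
$\rho=3mr_0^2/[4\pi(\lambda^2+r_0^2)^{5/2}]$ is positive. The pressures
satisfy $\rho+P_r=0$ and $\rho+P_\perp=-\lambda\rho'/2\ge0$, so the weak energy
condition holds. By Theorem 2, the central clock nevertheless has $\OF=\OI$.

Theorem 1 also bounds Bousso's light-cone time. Choose any metric $h$ in the
conformal class, and suppose that $\scri\cap I^+(p)$ has compact closure. Let
$V_p$ and $V_q$ be the volumes of $\scri\cap I^+(p)$ and $\scri\cap J^+(q)$.
Suppose that each subset of $\scri\cap I^+(p)$ of volume $v$ has perimeter at
least $\mathcal P(v)=(36\pi\kappa^2v^2)^{1/3}$, where $\kappa>0$. In Euclidean
space $\kappa=1$. Maz'ya's isocapacitary inequality \cite{M} states that
\[
\Cp(p,q)\ge\Big(\int_{V_q}^{V_p}\mathcal P(v)^{-3/2}\,dv\Big)^{-2}
=\frac{36\pi\kappa^2}{\ln^2(V_p/V_q)} .
\]
Combined with (\ref{main}), this gives
\begin{equation}
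V_q\le V_p\,\exp\Big(-3\kappa H\int_0^Te^{-\Phi}\,d\tau\Big). \label{vol}
\end{equation}
Under the null energy condition it follows that
$V_q\le V_p\,e^{-3\kappa H\,d(p,q)}$. So the light-cone time $-\frac13\ln V$
advances at least at the rate $\kappa H$ along every worldline. The rate $H$
found for comoving clocks in pure de Sitter space \cite{BY} is the least
possible in any such universe with a Euclidean boundary, however inhomogeneous
its interior. For comoving clocks in a flat Friedmann universe, (\ref{vol}) is
an equality.

\sect{V} The potential in (\ref{old}) has a covariant, nonlinear counterpart,
given by (\ref{Phi}). It can be nonzero for a clock whose surroundings are
exactly de Sitter, and to that extent the comparison with the Aharonov--Bohm
effect made in \cite{A} is apt.

It does not follow that general relativity is incomplete. Both $\Phi$ and
$t_\infty$ are determined by the metric. Nor can $\Phi$ be measured inside a
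laboratory. Two shells of different masses enclose isometric regions, so
experiments confined to those regions give the same results, although the
potentials differ. On this point we agree with Knox \cite{Knox}. Like the
location of an event horizon, the value of $\Phi$ depends on the whole future
light cone.

Our results have limits. The spacetime is classical, the asymptotic Hubble
rate is positive, and the conformal boundary is smooth. If no signal from $q$
reaches $\scri$, or if every point of $\scri$ lies in $I^+(p)$, then
$t_\infty=\infty$ and (\ref{nec}) says nothing. We have not classified the
cases of equality for rings without compact closure.

To sum up, the future boundary of an accelerating universe assigns a time
interval to every pair of ticks, using only its conformal geometry and the
constant $H$. Against this time a clock runs at the exact relative rate
$e^\Phi$. If the null energy condition holds, no motion of the clock and no
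arrangement of the matter can make it gain.

\bigskip
\noindent{\bf ACKNOWLEDGMENTS}
\medskip

The question comes from Ahluwalia's essay. Locating an event by the trace of
its light cone on the boundary is an idea taken from Bousso \cite{B} and from
the light-cone cuts of Engelhardt and Horowitz \cite{EH}. The focusing
estimate and the theory of conformal capacity are classical. What is added
here is the link (\ref{key}) between them, Theorems 1 and 2, and their
consequences.

\end{document}
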